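\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[definition]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rplus}{\mathbb{R}_{\ge 0}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Ind}[1]{\mathbf{1}_{\{#1\}}}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\tr}{tr}

\title{An integral test for exponentially affine strict local martingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a necessary and sufficient integral condition for an exponentially affine local martingale to be strict. The condition is expressed through the leading eigenvalues of truncated mean matrices and is valid in every dimension, on every closed state space and for every starting point. As an example we show that an arbitrarily slow exchange of mass between two self-exciting processes can destroy the martingale property. Finally we show that the same test decides explosion, which extends Grey's criterion to multitype continuous-state branching processes.
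\end{abstract}

\maketitle

\section{Introduction}

Whether a positive local martingale is a true martingale decides whether it can serve as the density of a change of measure and, in a financial model, whether the asset it describes contains a bubble (cf.\ \cite{CH05}). For exponentials of affine processes the answer can be negative when large jumps are self-exciting. Keller-Ressel \cite[Thm.~2]{KR15} has shown for a class of pure-jump affine processes on $\Rplus$ that three properties are equivalent: the exponential is a strict local martingale, the associated Riccati equation has more than one solution, and an explicit integral of Osgood type converges (see also \cite[Thm.~2.5]{KR11}).

The first of these equivalences is known in higher dimension. Building on \cite{DFS03,KMK10}, it was established in \cite{MMS11} for the state space $\Rplus^m\times\R^{d-m}$, and a version for convex state spaces is \cite[Thm.~3.2]{KM15}. These results leave one with a uniqueness problem for a non-Lipschitz system of differential equations, which they resolve under a moment condition or when $m=1$. The same problem governs the explosion of branching processes, for which the single-type integral tests of Dynkin (cf.\ \cite{Sav69}) and Grey \cite{Gre74} are classical. The closest work that we know of is by Chaumont and Lamoureux \cite{CL26}. They give necessary conditions and sufficient conditions for a multitype continuous-state branching process to be conservative, and an exact condition for two types that cannot regenerate themselves. They record the general case as unsolved.

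In this note we prove an exact integral test for all affine processes. We need no convexity of the state space, no irreducibility and no regularity of the jump tails. In Section~\ref{sec:example} we present a two-dimensional example which shows that the test cannot be carried out one component at a time. Section~\ref{sec:general} contains the general result and its explicit form on $\Rplus^m\times\R^{d-m}$. Finally, in Section~\ref{sec:explosion} we turn to explosion and answer the question left open in \cite{CL26}.

\section{A two-dimensional strict local martingale}\label{sec:example}

Set $s_k=2^{2^k}$ for $k\ge1$ and define finite measures on $(1,\infty)$ by
\[
\tilde\mu_1=\sum_{k\text{ odd}}s_k^3e^{-s_k}\delta_{\exp(s_k)},\qquad
\tilde\mu_2=\sum_{k\text{ even}}s_k^3e^{-s_k}\delta_{\exp(s_k)}.
\]
Let $\mu_i(d\xi)=e^{-\xi}\tilde\mu_i(d\xi)$ and $b_i=\int(e^\xi-1)\mu_i(d\xi)$. Given $\epsilon_1,\epsilon_2\ge0$, let $X$ be the affine process on $\Rplus^2$ with deterministic starting point $X_0\neq0$ and generator
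\begin{multline*}
\mathcal Af(x)=\sum_{i=1}^2x_i\Big(\int\big(f(x+\xi e_i)-f(x)\big)\mu_i(d\xi)-b_i\partial_if(x)\Big)\\
+(\epsilon_1x_1-\epsilon_2x_2)\big(\partial_2f(x)-\partial_1f(x)\big).
\end{multline*}
It exists and is conservative by \cite[Thm.~2.7, Lem.~9.2]{DFS03}. For $\epsilon_1=\epsilon_2=0$ its components are independent processes of the kind studied in \cite{KR15}. The last term moves mass from one component to the other and leaves their sum unchanged. Since $\mathcal Ae^{x_1+x_2}=0$, the process $\exp(X^1+X^2)$ is a local martingale for all $\epsilon_1,\epsilon_2$.

\begin{theorem}\label{thm:example}
The process $\exp(X^1+X^2)$ is a strict local martingale if and only if $\epsilon_1>0$ and $\epsilon_2>0$.
\end{theorem}

The reason is that the two components take turns in being strongly self-exciting.

\begin{lemma}\label{lem:example}
Let $m_i(r)=1+\int(\xi\wedge r)\tilde\mu_i(d\xi)$. Then
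\[
\int_1^\infty\frac{dr}{r\,m_i(r)}=\infty\quad(i=1,2),\qquad\text{but}\qquad
\int_1^\infty\frac{dr}{r\max(m_1(r),m_2(r))}<\infty.
\]
\end{lemma}

Given the lemma, we apply Theorem~\ref{thm:canonical} below. If $\epsilon_1\epsilon_2=0$, each component forms a class of its own and the test leads to the two divergent integrals. Otherwise there is a single class. Its matrix $\left(\begin{smallmatrix}m_1(r)&1\\1&m_2(r)\end{smallmatrix}\right)$ has spectral radius at least $\max(m_1(r),m_2(r))$, and Theorem~\ref{thm:example} follows.

\begin{proof}[Proof of Lemma~\ref{lem:example}]
For $s_k\le\log r\le s_{k+1}=s_k^2$ the maximum is at least $s_k^3$, so this range contributes at most $1/s_k$ to the last integral. If $k$ has the parity of $i$ and $s_k\le\log r\le s_{k+2}/2=s_k^4/2$, then
\[
m_i(r)\le1+\sum_{l\le k}s_l^3+\sum_{l\ge k+2}s_l^3e^{-s_l/2}\le cs_k^3
\]
with $c$ independent of $k$. This range contributes at least $(s_k^4/2-s_k)/(cs_k^3)$ to the $i$-th integral, and this tends to infinity.
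\end{proof}

\section{Generalizations}\label{sec:general}

Let $D\subset\R^d$ be closed and not contained in a proper affine subspace. Fix a smooth $\chi:\R^d\to[0,1]$ which equals one near the origin and zero for $|\xi|\ge1$, and put $h(\xi)=\chi(\xi)\xi$. We assume that for each $x\in D$ there is a probability measure $\PP_x$ under which $X$ is a $D$-valued semimartingale with $X_0=x$ and differential characteristics
\begin{equation}\label{eq:char}
b(X_{t-}),\qquad a(X_{t-}),\qquad K(X_{t-},d\xi)
\end{equation}
relative to $h$ (cf.\ \cite{JS03}). Here $b$, $a$ and $K$ are affine in $x$, and for $x\in D$ the matrix $a(x)$ is positive semidefinite and $K(x,\cdot)$ is a L\'evy measure. Conservative affine Markov processes are of this form, see \cite{DFS03,CT13}.

Fix $\theta\in\R^d$ with $\int_{|\xi|>1}e^{\theta\cdot\xi}K(x,d\xi)<\infty$ for all $x\in D$, and write
\[
\cR(p)(x)=p\cdot b(x)+\tfrac12p\cdot a(x)p+\int\big(e^{p\cdot\xi}-1-p\cdot h(\xi)\big)K(x,d\xi).
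\]
By It\^o's formula
\[
S_t=\exp\Big(\theta\cdot(X_t-X_0)-\int_0^t\cR(\theta)(X_s)\,ds\Big)
\]
is a local martingale. The case $\cR(\theta)=0$ is that of a plain exponential.

Let $V$ be the space of affine functions on $\R^d$, with norm $\|u\|=(u(0)^2+|\nabla u|^2)^{1/2}$, and write $u[\xi]=\nabla u\cdot\xi$. The functions that are non-negative on $D$ form a closed pointed convex cone $C\subset V$, and $u\le v$ means $v-u\in C$. Choose an affine basis $x^0,\dots,x^d\in D$ and let $\nu$ be the L\'evy measure $e^{\theta\cdot\xi}\sum_iK(x^i,d\xi)$. Then
\[
e^{\theta\cdot\xi}K(x,d\xi)=\lambda_\xi(x)\,\nu(d\xi),\qquad\lambda_\xi\in C,\quad\sum_i\lambda_\xi(x^i)=1,
\]
where positivity for $\nu$-a.e.\ $\xi$ is obtained from a countable dense subset of $D$. In particular $\|\lambda_\xi\|$ is bounded. Statements about $\xi$ are always meant $\nu$-almost everywhere. We define linear maps $B$ and $J_\xi$ on $V$ by
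\[
(Bu)(x)=\nabla u\cdot\Big(b(x)+a(x)\theta+\int h(\xi)(e^{\theta\cdot\xi}-1)K(x,d\xi)\Big),\qquad
J_\xi u=u[\xi]\lambda_\xi.
\]
With $\Gamma(u)=\nabla u\cdot a\nabla u$, the Riccati vector field centered at $\theta$ is, for $u\in C$,
\begin{equation}\label{eq:Phi}
\begin{split}
\Phi(u)&=\cR(\theta)-\cR(\theta-\nabla u)\\
&=Bu-\tfrac12\Gamma(u)+\int\big(1-e^{-u[\xi]}-\chi(\xi)u[\xi]\big)\lambda_\xi\,\nu(d\xi).
\end{split}
\end{equation}
It is finite and continuous on $C$ by Lemma~\ref{lem:structure}(i) below.

A subspace of $V$ is called \emph{invariant} if it is mapped into itself by $B$ and by almost every $J_\xi$. Given $x\in D$, let $N_x$ be the largest invariant subspace that is spanned by elements of $C$ vanishing at $x$. It is $\{0\}$ whenever $x$ is interior to the convex hull of $D$. Consider a chain of invariant subspaces
\begin{equation}\label{eq:chain}
N_x=V_0\subsetneq V_1\subsetneq\dots\subsetneq V_p=V.
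\end{equation}
We call $V_j/V_{j-1}$, with the quotient norm, the $j$-th \emph{block}, and indicate passage to it by a bar. Invariance of $V_j$ means for $J_\xi$ that either $\lambda_\xi\in V_j$ or $u[\xi]=0$ for all $u\in V_j$. Hence only the jumps in
\[
\Xi_j=\{\xi:\lambda_\xi\in V_j\setminus V_{j-1}\}
\]
act on the $j$-th block, and each of them defines a linear functional $v\mapsto v[\xi]$ on it. We denote the norm of this functional by $|\xi|_j$, so that $|\xi|_j\le|\xi|$. For $r\ge1$ define the \emph{truncated mean matrix}
\[
M_j(r)=\bar B+\int_{\Xi_j}\big(w_r(\xi)-\chi(\xi)\big)\bar J_\xi\,\nu(d\xi),\qquad w_r(\xi)=\min\big(1,r/|\xi|_j\big),
\]
and let $\rho_j(r)$ be the largest real part of its eigenvalues. Thus $M_j(r)$ is the mean growth matrix of the block after tilting by $e^{\theta\cdot\xi}$ and cutting all jumps down to size $r$.

\begin{theorem}\label{thm:main}
Let $x\in D$ and let \eqref{eq:chain} be any chain of invariant subspaces that cannot be refined. The following are equivalent:
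\begin{enumerate}[(a)]
\item $S$ is a strict local martingale under $\PP_x$.
\item For some $T>0$ the equation $\dot u=\Phi(u)$, $u_0=0$, has a solution $u:[0,T]\to C$ with $u_T(x)>0$.
\item For at least one $j\in\{1,\dots,p\}$,
\begin{equation}\label{eq:test}
\int_1^\infty\frac{dr}{r\max(1,\rho_j(r))}<\infty.
\end{equation}
\end{enumerate}
If they hold, then $\EE_x[S_t]<1$ for every $t>0$.
\end{theorem}

\begin{remark}
The new part is (c). For convex $D$ the equivalence of (a) and (b) is essentially contained in \cite{MMS11,KM15}. Our proof of it adapts the comparison of local martingales used in \cite{KR15}.
\end{remark}

\begin{remark}
For an example on a non-polyhedral cone let $D$ consist of the positive semidefinite $2\times2$ matrices and let $\theta\cdot x=\tr x$. Between jumps let $X$ rotate according to $\dot x=Hx+xH^\top$ with $H=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. Let $x_{22}$ jump by $\xi$ at rate $x_{11}e^{-\xi}\tilde\mu(d\xi)$, where $\tilde\mu\neq0$ is a finite measure on $(1,\infty)$. For $x\neq0$ we can use the chain $\{0\}\subset\R1\subset V$. The matrix $M_2(r)$ has characteristic polynomial $z^3+4z-2m(r)$, where $m(r)=\int(\xi\wedge r)\tilde\mu(d\xi)$. Hence $S$ is strict if and only if $\int_1^\infty r^{-1}m(r)^{-1/3}dr<\infty$.
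\end{remark}

The proof of Theorem~\ref{thm:main} needs several lemmas. The letter $c$ denotes finite positive constants that may change from line to line and never depend on $r$ or $\xi$. A linear map $A$ is \emph{positive} if it preserves a given closed convex cone, and \emph{quasi-positive} if $e^{tA}$ does so for all $t\ge0$. By Trotter's formula the quasi-positive maps form a closed convex cone, which contains the positive maps and all real multiples of the identity. A \emph{weight} is a Borel function $g\ge0$ with $\int|g-\chi||\xi|\,\nu(d\xi)<\infty$, and we set
\[
B_g=B+\int(g-\chi)J_\xi\,\nu(d\xi).
\]
The first lemma, proved in the appendix, contains all that we use about the geometry of $D$.

\begin{lemma}\label{lem:structure}
Let $\kappa(\xi)=\max(0,-\lambda_\xi[\xi])$. For all $u\in C$:
\begin{enumerate}[(i)]
\item $u[\xi]\ge-c\|u\|$ and $J_\xi u+\kappa(\xi)u\in C$. Moreover $\kappa(\xi)\le c(1\wedge|\xi|)$.
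\item $e^{tB_g}u\in C$ for every weight $g$ and every $t\ge0$.
\item $0\le\Gamma(u)\le c\|u\|u$.
\end{enumerate}
\end{lemma}

For a quotient $V''/V'$ of invariant subspaces let $\bar C$ be the closure of the image of $C\cap V''$, and let $\bar C^*$ be its dual cone. By the lemma, $\bar J_\xi+\kappa(\xi)$ is positive and $\bar B_g$ is quasi-positive on $\bar C$.

\begin{lemma}\label{lem:spread}
Let $g>0$ be a weight and $y\in\bar C^*$. Then
\[
G=\{v\in\bar C:y(e^{t\bar B_g}v)=0\text{ for all }t\ge0\}
\]
spans an invariant subspace. In particular, if $u\in C\setminus N_x$, then $t\mapsto(e^{tB_g}u)(x)$ does not vanish identically.
\end{lemma}

\begin{proof}
Write $A=\bar B_g$. For a Borel set $E$ bounded away from the origin, $P=\int_Eg(\bar J_\xi+\kappa)\,d\nu$ is positive. The map $A-P$ is quasi-positive because $g\mathbf 1_{E^c}$ is a weight. For $v\in G$, Duhamel's formula gives
\[
0=y(e^{tA}v)\ge\int_0^ty\big(e^{(t-s)A}Pe^{s(A-P)}v\big)\,ds.
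\]
The integrand is continuous and non-negative, so it vanishes at $s=0$, which means $Pv\in G$. As $E$ is arbitrary and $g>0$, almost every $\bar J_\xi$ preserves $\spn G$. So does $A$, and hence so does $\bar B$. For the last assertion take $V'=\{0\}$, $V''=V$ and $y(u)=u(x)$. Then $\spn G\subset N_x$.
\end{proof}

Let $g_0(\xi)=\min(1,1/|\xi|)$. We call the $j$-th block \emph{regular} if one of the following holds:
\begin{enumerate}[(R1)]
\item $|\xi|_j$ is essentially bounded on $\Xi_j$.
\item $\bar C$ is pointed and has interior points, and $t\mapsto y(e^{t\bar B_{g_0}}v)$ does not vanish identically for any non-zero $v\in\bar C$ and $y\in\bar C^*$.
\end{enumerate}
We will prove Theorem~\ref{thm:main} for every chain \eqref{eq:chain} with regular blocks. This suffices by the next lemma.

\begin{lemma}
A block without non-trivial invariant subspaces is regular.
\end{lemma}

\begin{proof}
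We may assume $\nu(\Xi_j)>0$. Then $\bar C\neq\{0\}$, since it contains $\bar\lambda_\xi$ for $\xi\in\Xi_j$. The subspaces $\bar C-\bar C$ and $\bar C\cap(-\bar C)$ are invariant. Hence $\bar C$ is either the whole block or a pointed cone with interior points. In the first case the image of $C\cap V_j$ is convex and dense, hence the whole block. Lifting a basis and its negative to $C\cap V_j$ and using $u[\xi]\ge-c\|u\|$, we obtain (R1). In the second case (R2) follows from Lemma~\ref{lem:spread}, because $\spn G\subset\ker y$ forces $G=\{0\}$.
\end{proof}

The diffusion term in \eqref{eq:Phi} need not respect the chain, so we also consider $\Phi^+=\Phi+\frac12\Gamma$. This field maps $C\cap V_j$ into $V_j$ and induces on the $j$-th block the field
\[
\bar\Phi(v)=\bar Bv+\int_{\Xi_j}\big(1-e^{-v[\xi]}-\chi(\xi)v[\xi]\big)\bar\lambda_\xi\,\nu(d\xi).
\]

\begin{lemma}\label{lem:ode}
Let $T>0$. There are $\Lambda,\gamma>0$ and a weight $g>0$ such that $\Phi^-(u)=\Phi^+(u)-\gamma u$ and $A=B_g-2\gamma$ satisfy
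\begin{equation}\label{eq:sandwich}
Au\le\Phi^-(u)\le\Phi(u)\le\Phi^+(u)\qquad(u\in C,\ \|u\|\le\Lambda),
\end{equation}
and such that the following holds. Let $(\Psi,U)$ be $(\Phi,V)$, $(\Phi^+,V)$ or $(\Phi^-,V_j)$, and let $u_0\in C\cap U$ with $\|u_0\|\le1$. Then $\dot u=\Psi(u)$ has a solution $u:[0,T]\to C\cap U$ starting at $u_0$ with
\begin{equation}\label{eq:lower}
\|u_t\|\le\Lambda,\qquad u_t\ge e^{(t-s)A}u_s\qquad(0\le s\le t\le T).
\end{equation}
\end{lemma}

\begin{proof}
Since $1-e^{-z}-\chi z\le1-\chi$, we have $\Phi^+(u)\le Bu+\ell$ with $\ell=\int(1-\chi)\lambda_\xi\,d\nu$. As $B=B_\chi$ is quasi-positive, a $C$-valued curve with $\dot u\le\Phi^+(u)$ satisfies
\[
0\le u_t\le e^{tB}u_0+\int_0^te^{sB}\ell\,ds.
\]
Because $C$ is pointed, we can choose $\Lambda$ such that every such curve with $\|u_0\|\le1$ satisfies $\|u_t\|<\Lambda$ for $t\le T$.

Let $g(\xi)=1/(1+\Lambda|\xi|)$, let $u\in C$ with $\|u\|\le\Lambda$, and put $z=u[\xi]$. If $z\ge0$, then $1-e^{-z}\ge z/(1+z)\ge gz$. If $z<0$, Lemma~\ref{lem:structure}(i) gives $|z|\le c(1\wedge|\xi|)$ and $|z|\lambda_\xi\le\kappa u$, whence
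\[
(1-e^{-z}-gz)\lambda_\xi\ge-c(1\wedge|\xi|)|z|\lambda_\xi\ge-c(1\wedge|\xi|^2)u.
\]
Integration yields $\Phi^+(u)\ge B_gu-cu$. Together with Lemma~\ref{lem:structure}(iii) this proves \eqref{eq:sandwich} for large $\gamma$.

Let $\Pi$ be the nearest-point projection of $U$ onto $\{u\in C\cap U:\|u\|\le\Lambda\}$. By Peano's theorem, $\dot u=Au+(\Psi-A)(\Pi u)$ has a solution in $U$ on $[0,T]$. The second term lies in $C\cap U$. Variation of constants therefore shows that $u$ stays in $C\cap U$ and that $u_t\ge e^{(t-s)A}u_s$. The curve solves $\dot u=\Psi(u)$ until its norm reaches $\Lambda$, and by the choice of $\Lambda$ this does not happen.
\end{proof}

Fix $u^*$ in the relative interior of $C$, so that $v\le c\|v\|u^*$ for all $v\in C$.

\begin{lemma}\label{lem:compare}
Let $u:[0,t]\to C$ be continuously differentiable.
\begin{enumerate}[(i)]
\item If $\dot u\le\Phi(u)$ and $u_0=0$, then $\EE_x[S_t]\le e^{-u_t(x)}$.
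\item If $\dot u\ge\Phi(u)$ and $u\ge\delta u^*$ for some $\delta>0$, then $\EE_x[S_t]\ge e^{-u_t(x)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By It\^o's formula, $Y_s=S_s\exp(-u_{t-s}(X_s))$ is the sum of a local martingale and
\[
\int_0^sY_{q-}\big(\dot u_{t-q}-\Phi(u_{t-q})\big)(X_{q-})\,dq.
\]
In case (i), $Y$ is a non-negative local supermartingale with $Y_t=S_t$, and the claim follows.

For (ii) let $\tau_L=\inf\{s:u^*(X_s)\ge L\}$. We first show that $S^{\tau_L}$ is a martingale on $[0,t]$. Write $S=\mathcal E(Z)$, where $Z$ is the sum of $\theta\cdot X^c$ and the compensated jumps $e^{\theta\cdot\Delta X}-1$. Let $Z^k$ be obtained by retaining only the compensated jumps with $\theta\cdot\Delta X\le k$, where $k\ge1$. The density of $\langle Z^k\rangle$ is an element of $C$ evaluated at $X_-$, and so is bounded up to $\tau_L$. Thus $\mathcal E(Z^k)^{\tau_L}$ is a square-integrable martingale on $[0,t]$. Up to time $t\wedge\tau_L$ we have
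\[
S=\mathcal E(Z^k)\,\mathcal E(Z-Z^k)\ge\mathcal E(Z^k)\exp\big(-cLt\,\nu(\theta\cdot\xi>k)\big).
\]
Taking expectations and letting $k\to\infty$ gives $\EE_x[S_{t\wedge\tau_L}]=1$, as required.

Since $0\le Y\le S$, the local submartingale $Y^{\tau_L}$ is now a true submartingale, and
\[
e^{-u_t(x)}\le\EE_x[Y_{t\wedge\tau_L}]\le\EE_x[S_t]+e^{-\delta L}\EE_x[S_{t\wedge\tau_L}]=\EE_x[S_t]+e^{-\delta L}.
\]
Let $L\to\infty$.
\end{proof}

The next lemma is the main step. On each scale we measure a solution by the Perron eigenvector of a truncated mean matrix. This vector changes with the scale and may approach the boundary of the cone. It does so at most polynomially fast in the eigenvalue, and on doubly exponential scales such a loss is negligible.

\begin{lemma}\label{lem:block}
Let the $j$-th block be regular and let $T,\Lambda>0$. Consider curves $u:[0,T]\to C\cap V_j$ of class $C^1$ with $\|u_t\|\le\Lambda$, and write $v=\bar u$.
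\begin{enumerate}[(i)]
\item If one such curve satisfies $\dot v=\bar\Phi(v)$, $v_0=0$ and $v\not\equiv0$, then \eqref{eq:test} holds.
\item If \eqref{eq:test} holds and $\gamma\ge0$, there is $\delta>0$ such that every such curve with $\dot v=\bar\Phi(v)-\gamma v$ and $v_0\neq0$ satisfies $\max_{t\le T}\|v_t\|\ge\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Under (R1) the matrix $M_j(r)$ is constant for large $r$, so that \eqref{eq:test} fails. Moreover $\|\bar\Phi(v)\|\le c\|v\|$ for $\|v\|\le\Lambda$, so that by Gronwall's inequality there is no curve as in (i). We may therefore assume (R2). Let $n$ be the dimension of the block. All integrals in $\xi$ are over $\Xi_j$.

\emph{Step 1: the eigenvector.} We have $\chi\le g_0\le w_r$, and $w_r=g_0$ for $|\xi|\le1$. The map
\[
\tilde M(r)=\bar B_{g_0}+c_1+\int(w_r-g_0)(\bar J_\xi+\kappa)\,d\nu
\]
is quasi-positive, and it exceeds $M_j(r)$ by a non-negative multiple of the identity that is bounded in $r$. Let $\sigma(r)$ be the largest real part of its eigenvalues, and choose $c_1\ge0$ such that $\sigma(1)\ge1$. The function $\sigma$ is continuous. It is non-decreasing, since $\tilde M(r')-\tilde M(r)$ is positive for $r'\ge r$. Also $\rho_j\le\sigma\le\rho_j+c$. With $q_k=\exp(2^k)$, condition \eqref{eq:test} is therefore equivalent to
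\begin{equation}\label{eq:series}
\sum_k2^k/\sigma(q_k)<\infty.
\end{equation}
For a quasi-positive map on a closed pointed cone with interior points, the largest real part of an eigenvalue is itself an eigenvalue, with an eigenvector in the cone \cite{SV70}. Applied to the adjoint, this gives $y_r\in\bar C^*$ with $\|y_r\|=1$, $y_r\tilde M(r)=\sigma(r)y_r$ and $y_rM_j(r)=\rho_j(r)y_r$. Since $\tilde M(r)-\bar B_{g_0}$ is positive, we have for $v\in\bar C$ and $0\le t\le1/\sigma(r)$
\[
0\le y_r(e^{t\bar B_{g_0}}v)\le y_r(e^{t\tilde M(r)}v)\le e\,y_r(v).
\]
By (R2) and Lemma~\ref{lem:taylor} it follows that
\begin{equation}\label{eq:harnack}
c^{-1}\sigma(r)^{-n}\|v\|\le y_r(v)\le\|v\|\qquad(v\in\bar C).
\end{equation}

\emph{Step 2: the jumps above $r$.} Fix $v^*$ such that $\bar C$ contains the closed unit ball around it. For $\xi\in\Xi_j$ choose a unit vector $v'$ with $v'[\xi]=-|\xi|_j$. Applying $y_r(\bar J_\xi+\kappa)$ to $v^*+v'\in\bar C$ yields
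\[
|\xi|_j\,y_r(\bar\lambda_\xi)\le y_r(\bar J_\xi v^*)+c\kappa(\xi).
\]
We integrate against $(w_r-\chi)\,d\nu$. The right side gives at most $y_r(M_j(r)v^*-\bar Bv^*)+c\le c\sigma(r)$. Since $(w_r-\chi)|\xi|_j=r$ when $|\xi|_j>r$, we get
\begin{equation}\label{eq:tail}
\int_{|\xi|_j>r}y_r(\bar\lambda_\xi)\,\nu(d\xi)\le c\sigma(r)/r.
\end{equation}

\emph{Step 3: the vector field.} Let $v=\bar u$ with $u\in C\cap V_j$ and $\|u\|\le\Lambda$, and put $z=v[\xi]=u[\xi]\ge-c$. Then
\[
y_r(\bar\Phi(v))=\rho_j(r)y_r(v)+\int(1-e^{-z}-w_rz)\,y_r(\bar\lambda_\xi)\,d\nu.
\]
The bracket is at most $\Ind{|\xi|_j>r}$. For a lower bound we distinguish three cases.
\begin{itemize}
\item If $z\ge0$, the bracket is at least $1-e^{-w_rz}-w_rz\ge-\frac12\|v\|^2(r\wedge|\xi|)^2$.
\item If $z<0$ and $|\xi|\le1$, then $w_r=1$ and it is at least $-c\|v\|^2|\xi|^2$.
\item If $z<0$ and $|\xi|>1$, it is at least $cz$, and $z\,y_r(\bar\lambda_\xi)\ge-\kappa y_r(v)$.
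\end{itemize}
Using $\int(r\wedge|\xi|)^2d\nu\le cr^2$ and \eqref{eq:tail}, we obtain
\begin{equation}\label{eq:twosided}
(\sigma(r)-c)\,y_r(v)-cr^2\|v\|^2\le y_r(\bar\Phi(v))\le\sigma(r)\big(y_r(v)+c/r\big).
\end{equation}

\emph{Step 4: proof of (i).} For large $k$ let $t_k$ be the first time at which $\|v_t\|=1/q_k$, so that $0<t_{k+1}<t_k\le T$. Take $r=q_{k+1}$. By \eqref{eq:twosided} the function $f(t)=y_r(v_t)+c/r$ satisfies $\dot f\le\sigma(r)f$. By \eqref{eq:harnack}, $f(t_{k+1})\le c/q_{k+1}$ and $f(t_k)\ge c^{-1}\sigma(r)^{-n}/q_k$. Hence
\[
\sigma(r)(t_k-t_{k+1})\ge2^k-n\log\sigma(r)-c.
\]
If $\sigma(r)\le4^k$ and $k$ is large, the right side is at least $2^{k-1}$. Whether or not $\sigma(r)\le4^k$, we thus have for large $k$
\[
2^k/\sigma(q_{k+1})\le2(t_k-t_{k+1})+2^{-k},
\]
and \eqref{eq:series} follows by summation.

\emph{Step 5: proof of (ii).} Let $\sigma_k=\min(\sigma(q_{k-2}),4^k)$. By \eqref{eq:series}, $\sum_k2^k/\sigma_k<\infty$, and in particular $\sigma_k\to\infty$. For large $k$ we can choose, by continuity, $r\in[1,q_{k-2}]$ with $\sigma(r)=\sigma_k$. As long as $\|v_t\|\le1/q_k$, we have by \eqref{eq:harnack}
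\[
r^2\|v_t\|^2\le\|v_t\|/q_{k-1}\le c\,4^{nk}q_{k-1}^{-1}\,y_r(v_t).
\]
By \eqref{eq:twosided} there is thus a $k_0$, not depending on the curve, such that for $k\ge k_0$
\[
\frac d{dt}y_r(v_t)\ge\tfrac12\sigma_k\,y_r(v_t)\qquad\text{while }\|v_t\|\le1/q_k.
\]
Suppose that $\|v_t\|\ge1/q_{k+1}$ at some time. Then $y_r(v_t)\ge c^{-1}4^{-nk}/q_{k+1}$, and the norm reaches $1/q_k$ within a further time of at most
\[
2(2^k+nk\log4+c)/\sigma_k\le2^{k+2}/\sigma_k,
\]
after increasing $k_0$ if necessary. Increase $k_0$ once more so that $\sum_{k\ge k_0}2^{k+2}/\sigma_k<T$. Starting from any $v_0\neq0$ and passing through the levels $1/q_k$ one at a time, the norm is at least $\delta=1/q_{k_0}$ at some time before $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use only that the blocks are regular. The implication from (b) to (a) is Lemma~\ref{lem:compare}(i).

Assume (a). Since $S$ is a supermartingale, $\EE_x[S_T]<1$ for some $T$. Let $\Psi$ be $\Phi$ or $\Phi^+$, and let $u^\epsilon$ be a solution from Lemma~\ref{lem:ode} starting at $\epsilon u^*$. The invertible map $e^{tA}$ preserves $C$ and hence its relative interior. By \eqref{eq:lower} and compactness of $[0,T]$ we get $u^\epsilon\ge\delta u^*$ for some $\delta=\delta(\epsilon)>0$. Lemma~\ref{lem:compare}(ii) now gives $u^\epsilon_T(x)\ge-\log\EE_x[S_T]>0$. By the Arzel\`a--Ascoli theorem, a subsequence converges as $\epsilon\to0$ to a $C$-valued solution of $\dot u=\Psi(u)$ with $u_0=0$ and $u_T(x)>0$.

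For $\Psi=\Phi$ this is (b). For $\Psi=\Phi^+$ let $j$ be the smallest index such that $V_j$ contains the whole curve. As $u_T\notin N_x$, we have $j\ge1$. The projection of $u$ to the $j$-th block is a non-zero solution of $\dot v=\bar\Phi(v)$, $v_0=0$, and Lemma~\ref{lem:block}(i) gives (c).

Finally assume that \eqref{eq:test} holds for the $j$-th block, and let $T>0$ be arbitrary. Then (R1) fails, so $\nu(\Xi_j)>0$ and there is an element $\lambda$ of $C\cap V_j$ outside $V_{j-1}$. Apply Lemma~\ref{lem:ode} to $(\Phi^-,V_j)$ with starting point $\epsilon\lambda$. By Lemma~\ref{lem:block}(ii) the projections of these solutions reach a norm $\delta>0$ that does not depend on $\epsilon$. A subsequential limit $u$ therefore satisfies $u_0=0$, $\dot u=\Phi^-(u)\le\Phi(u)$ and \eqref{eq:lower}, and by continuity $u_s\notin V_{j-1}$ for some $s<T$. In particular $u_s\notin N_x$.

By Lemma~\ref{lem:spread} the function $t\mapsto(e^{(t-s)A}u_s)(x)$, which is analytic and non-negative for $t\ge s$, is positive at some $t\in(s,T]$. By \eqref{eq:lower}, $u_t(x)>0$, and Lemma~\ref{lem:compare}(i) yields
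\[
\EE_x[S_T]\le\EE_x[S_t]\le e^{-u_t(x)}<1.
\]
This proves (a) and the last assertion.
\end{proof}

On $D=\Rplus^m\times\R^{d-m}$ the test can be read off from a graph and from the one-dimensional marginals of the jump measures. Write $b(x)=b_0+\sum_ix_ib_i$, and similarly for $a$ and $K$. We use the following admissibility conditions from \cite{DFS03}. For $i>m$, $K_i$, $a_i$ and the first $m$ components of $b_i$ vanish. The measures $K_0,\dots,K_m$ are carried by $D$. For $0\le i\le m$ and $1\le k\le m$ with $i\neq k$, the $k$-th row of $a_i$ vanishes and $\int h_k\,dK_i\le b_i^k$.

For $0\le i\le m$ and $1\le k\le m$ we write $i\to k$ if
\[
i=k,\qquad\text{or}\qquad b_i^k>0,\qquad\text{or}\qquad K_i(\xi_k>0)>0.
\]
A \emph{class} is a strongly connected component of this graph on $\{1,\dots,m\}$. It is \emph{accessible} from $x$ if it can be reached along arrows from $0$ or from some $i\le m$ with $x_i>0$.

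\begin{theorem}\label{thm:canonical}
Let $D=\Rplus^m\times\R^{d-m}$. For a class $I$ let $\varrho_I(r)$ be the spectral radius of the matrix
\[
m_{ik}(r)=\Ind{i\to k}+\int_{\xi_k>1}(\xi_k\wedge r)\,e^{\theta\cdot\xi}K_i(d\xi),\qquad i,k\in I.
\]
Then $S$ is a strict local martingale under $\PP_x$ if and only if some class $I$ accessible from $x$ satisfies
\begin{equation}\label{eq:canonical}
\int_1^\infty\frac{dr}{r\,\varrho_I(r)}<\infty.
\end{equation}
\end{theorem}

\begin{remark}
In the setting of \cite[Thm.~2]{KR15}, $\varrho_I(r)$ is comparable for large $r$ to $r|R(1-1/r)|$, where $R$ is the Riccati function of that paper. Thus \eqref{eq:canonical} reduces to the condition given there. In higher dimension the drift and the small jumps also matter, but only through the graph.
\end{remark}

\begin{proof}
Let $\pi_0=1$ and $\pi_k(x)=x_k$, so that $C$ is generated by $\pi_0,\dots,\pi_m$. Put $\mu_i=e^{\theta\cdot\xi}K_i$. Then $\lambda_\xi=\sum_{i=0}^m\frac{d\mu_i}{d\nu}(\xi)\pi_i$. For $1\le k\le m$ we have $B_{g_0}\pi_k=\sum_{i=0}^m\beta_{ik}\pi_i$, where
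\[
\beta_{ik}=b_i^k-\int h_k\,dK_i+\int g_0\,\xi_k\,d\mu_i\ge0\qquad(i\neq k),
\]
and this is positive exactly when $i\to k$. It follows that $\spn\{\pi_k:k\in Z\}$ is invariant whenever $Z\subset\{0,\dots,m\}$ contains all predecessors of its elements. It also follows that the coefficient of $\pi_i$ in $e^{tB_{g_0}}\pi_k$ is positive for $t>0$ exactly when a path leads from $i$ to $k$. Hence $N_x$ is spanned by the $\pi_k$ with $k$ in an inaccessible class.

We build a chain by adding to $N_x$ first $\pi_0$, then the accessible classes one at a time with predecessors first, and finally the coordinates $\pi_k$ with $k>m$. The first block has $|\xi|_j=0$, and the block of the last $d-m$ coordinates has $\Xi_j=\emptyset$. Both satisfy (R1) and fail \eqref{eq:test}. The block of a class $I$ satisfies (R2), with $\bar C$ an orthant. So Theorem~\ref{thm:main} applies to this chain, and it remains to show that \eqref{eq:test} and \eqref{eq:canonical} are equivalent for such a block.

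Here $|\xi|_j=|\xi_I|$, and $M_j(r)$ has the entries $\beta_{ik}+\int(w_r-g_0)\xi_k\,d\mu_i$. They differ by a bounded amount from
\[
\tilde m_{ik}(r)=\Ind{i\to k}+\int_{\xi_k>1}w_r\,\xi_k\,d\mu_i,\qquad w_r=\min(1,r/|\xi_I|).
\]
After adding a suitable multiple of the identity to $M_j(r)$, both matrices are bounded below by a positive constant on the arrows and vanish elsewhere. They are thus comparable entry by entry, and $\max(1,\rho_j)$ is comparable to the spectral radius $\tilde\varrho\ge1$ of $\tilde m$.

Clearly $\tilde m(r)\le m(r)$, so $\tilde\varrho\le\varrho_I$. For the other direction let $n=|I|$. Each arrow in $I$ lies on a cycle of length at most $n$ whose entries are at least one, which gives $\tilde m_{ik}\le\tilde\varrho^{\,n}$. If $|\xi_I|>r^2>n$, then some $l\in I$ has $\xi_l>1$ and $w_{r^2}\xi_l\ge r^2/n$. Therefore
\[
m_{ik}(r)\le\tilde m_{ik}(r^2)+r\mu_i(|\xi_I|>r^2)\le\tilde m_{ik}(r^2)+n^2\tilde\varrho(r^2)^n/r.
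\]
Hence either $n^2\tilde\varrho(r^2)^n>r$ or $m(r)\le2\tilde m(r^2)$. In both cases
\[
1/\tilde\varrho(r^2)\le2/\varrho_I(r)+cr^{-1/n}.
\]
Integrating against $dr/r$ completes the proof.
\end{proof}

\section{Explosion and multitype branching processes}\label{sec:explosion}

Under the tilted parameters, loss of the martingale property corresponds to explosion (cf.\ \cite{KMK10,MMS11,KR15}). We now show directly that our test applies to explosive processes. Keep the assumptions on $D$, $b$, $a$ and $K$, but let $X$ be defined only up to the time
\[
\zeta=\lim_{l\to\infty}\zeta_l,\qquad\zeta_l=\inf\{t:|X_t|\ge l\}.
\]
We assume that each stopped process $X^{\zeta_l}$ is a $D$-valued semimartingale with the characteristics \eqref{eq:char} up to $\zeta_l$. This covers affine Markov processes without killing (cf.\ \cite{CT13}). Take $\theta=0$, which requires no moment condition, and define the blocks as before.

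\begin{theorem}\label{thm:explosion}
Let $x\in D$ and let \eqref{eq:chain} be a chain that cannot be refined. Then $\PP_x(\zeta<\infty)>0$ if and only if \eqref{eq:test} holds for some $j$, and in this case $\PP_x(\zeta\le t)>0$ for all $t>0$.

In particular, a multitype continuous-state branching process without killing, with or without immigration, explodes with positive probability from $x$ if and only if \eqref{eq:canonical} holds, with $\theta=0$, for some class accessible from $x$.
\end{theorem}

\begin{remark}
Consider $m\ge2$ types arranged in a cycle, where type $i$ produces only type $i+1$ modulo $m$. The criterion then reads
\[
\int_1^\infty\frac{dr}{r\,\big(m_{12}(r)m_{23}(r)\cdots m_{m1}(r)\big)^{1/m}}<\infty.
\]
Section~\ref{sec:example} shows that in general it is not enough to test each cycle of the graph separately.
\end{remark}

\begin{proof}
The proofs of Theorems~\ref{thm:main} and~\ref{thm:canonical} use the process only through Lemmas~\ref{lem:structure} and~\ref{lem:compare} and the monotonicity of $t\mapsto\EE_x[S_t]$. The proof of Lemma~\ref{lem:structure} involves $X$ only until it leaves a ball. It is therefore enough to prove Lemma~\ref{lem:compare} with $\PP_x(\zeta>t)$ in place of $\EE_x[S_t]$.

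Let $Y_s=\exp(-u_{t-s}(X_s))$. In case (i), $Y^{\zeta_l}$ is a bounded supermartingale. Hence $\PP_x(\zeta_l>t)\le e^{-u_t(x)}$, and we let $l\to\infty$.

In case (ii) it is a bounded submartingale, and stopping at $\tau_L$ gives
\[
e^{-u_t(x)}\le\PP_x(\zeta>t)+e^{-\delta L}+\PP_x(\zeta_l\le t\wedge\tau_L).
\]
Up to $\tau_L$ we have $\tr a(X_-)\le cL$ and $K(X_-,\cdot)\le cL\nu$. The supremum of $|X-\int_0^\cdot b(X_s)\,ds|$ over $[0,t\wedge\tau_L\wedge\zeta_l]$ is thus bounded in probability, uniformly in $l$. Since $b$ is affine, Gronwall's inequality gives the same for $|X|$. The last probability therefore tends to zero as $l\to\infty$, and we conclude by letting $L\to\infty$.
\end{proof}

\appendix

\section{Two auxiliary results}

Part (i) of Lemma~\ref{lem:structure} rests on repeating a jump until its intensity is used up. This is the idea behind the jump counters of Kr\"uhner and Larsson \cite{KL18}. The other parts follow from the positive maximum principle.

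\begin{proof}[Proof of Lemma~\ref{lem:structure}]
For $F\in C_c^2(\R^d)$ let
\[
\cL F(x)=b\cdot\nabla F+\tfrac12\tr(a\nabla^2F)+\int\big(F(x+\xi)-F(x)-h(\xi)\cdot\nabla F(x)\big)K(x,d\xi),
\]
which is continuous in $x$. Apply Dynkin's formula up to the minimum of $t$ and the exit time from a ball around $x$, divide by $t$ and let $t\to0$. This shows
\begin{equation}\label{eq:pmp}
F\ge0\text{ on }D,\quad x\in D,\quad F(x)=0\qquad\Longrightarrow\qquad\cL F(x)\ge0.
\end{equation}

(i) Applying \eqref{eq:pmp} to $\pm F$ with $F$ supported off $D$, we see that $K(x,\cdot)$ is carried by $D-x$. We use this on a countable dense subset of $D$. Since $D$ is closed, almost every $\xi$ then has the property
\[
x\in D,\ \lambda_\xi(x)>0\quad\Longrightarrow\quad x+\xi\in D.
\]
As $\lambda_\xi(x^i)>0$ for some $i$, we get $u[\xi]\ge-u(x^i)\ge-c\|u\|$. Taking $u=\lambda_\xi$ gives the bound on $\kappa$.

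It remains to show $u[\xi]\lambda_\xi(x)+\kappa u(x)\ge0$ for $x\in D$ with $\lambda_\xi(x)>0$. If $\kappa=0$, then $x+k\xi\in D$ for all $k\in\mathbb N$, so $u[\xi]\ge0$. If $\kappa>0$, let $k$ be the first integer with $\lambda_\xi(x+k\xi)=\lambda_\xi(x)-k\kappa\le0$. Then $x+k\xi\in D$, hence $\lambda_\xi(x)=k\kappa$, and the expression in question equals $\kappa u(x+k\xi)\ge0$.

(ii) Let $\varphi\in C_c^2(\R^d)$ with $\varphi\ge0$ and $\varphi(0)=1$. For $f\in C^2(\R^d)$ define $\cL_\varphi f(x)=\cL F(x)$, where
\[
F(z)=(f(z)-f(x))\,\varphi(z-x)\,e^{\theta\cdot(z-x)}.
\]
Then $\cL_\varphi$ also satisfies \eqref{eq:pmp}. On $V$ it acts as
\[
A_\varphi u=Bu+\nabla u\cdot a\nabla\varphi(0)+\int(\varphi-\chi)J_\xi u\,d\nu,
\]
and $Q(x)=1+|x|^2$ satisfies $\cL_\varphi Q\le c_\varphi Q$ on $D$ for some constant $c_\varphi$.

For $u\in C$ and $\epsilon>0$ let $f_t=e^{tA_\varphi}u+\epsilon e^{(c_\varphi+1)t}Q$. This function is positive on $D$ at $t=0$ and tends to infinity with $|x|$, locally uniformly in $t$. If it had a zero on $\Rplus\times D$, there would be one with minimal $t>0$, and there $\partial_tf\le0\le\cL_\varphi f$. This contradicts $\partial_tf-\cL_\varphi f>0$. Letting $\epsilon\to0$ shows that $A_\varphi$ is quasi-positive.

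Now take $\varphi=\chi_\epsilon=\chi(\cdot/\epsilon)$ and add the map $\int g(1-\chi_\epsilon)J_\xi\,d\nu$, which is quasi-positive by (i). The sum is $B_g+\int\chi_\epsilon(1-g)J_\xi\,d\nu$ and converges to $B_g$ as $\epsilon\to0$.

(iii) For $\eta\in\R^d$ take $\varphi(\xi)=\chi(\xi)(1+\tanh(t\eta\cdot\xi))$. By dominated convergence, $A_\varphi/t$ tends as $t\to\infty$ to the map $u\mapsto\nabla u\cdot a\eta$, which is therefore quasi-positive.

Let $u$ span an exposed ray of $C$, so that $C\cap\ker y=\Rplus u$ for some $y\in C^*$. Quasi-positivity with $\eta=-\nabla u$ gives $y(\Gamma(u))\le0$. As $\Gamma(u)\in C$, it follows that $\Gamma(u)$ is a non-negative multiple of $u$. Since $\|\Gamma(u)\|\le c\|u\|^2$, we obtain $\Gamma(u)\le c\|u\|u$.

The exposed points of a compact convex set are dense in its extreme points \cite[Thm.~18.6]{Roc70}. Applied to a base of $C$, this extends the inequality to all extreme rays. By Carath\'eodory's theorem a general $u\in C$ is a sum of $d+1$ elements $u^i$ of extreme rays, and $\|u^i\|\le c\|u\|$ because $C$ is pointed. Hence $\Gamma(u)\le(d+1)\sum_i\Gamma(u^i)\le c\|u\|u$.
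\end{proof}

\begin{lemma}\label{lem:taylor}
Let $A$ be a linear map on an $n$-dimensional normed space $W$, and let $C_1\subset W$ and $C_2\subset W^*$ be closed cones. Suppose that $t\mapsto y(e^{tA}v)$ does not vanish identically for any non-zero $v\in C_1$ and $y\in C_2$. Then
\[
\max_{0\le t\le\tau}|y(e^{tA}v)|\ge c^{-1}\tau^n\|y\|\|v\|\qquad(v\in C_1,\ y\in C_2,\ 0<\tau\le1).
\]
\end{lemma}

\begin{proof}
Let $v$ and $y$ be unit vectors. By the Cayley--Hamilton theorem $\max_{0\le k<n}|y(A^kv)|$ is positive, and by compactness it is bounded away from zero. Let $P$ be the Taylor polynomial of degree $n-1$ of $y(e^{tA}v)$ at zero. Equivalence of norms on polynomials, applied to $s\mapsto P(\tau s)$, gives $\max_{[0,\tau]}|P|\ge c^{-1}\tau^{n-1}$. The remainder is at most $c\tau^n$. This proves the claim for small $\tau$, and it extends to all $\tau\le1$ by monotonicity.
\end{proof}

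\end{document}
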